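\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pp}{\mathcal{P}}

\title{A one-step counterexample to the weighted union-set conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang \cite{Wang} showed that set weights with $w(\varnothing)=0$ and
$w(A\cup B)\ge\min\{w(A),w(B)\}$ can give every element an arbitrarily small
weighted frequency. We give a self-contained one-page proof. The weights are
defined by a single formula on a triangular array of blocks, with no cloning and
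no iteration. On $n$ points the largest frequency is $O(1/\log n)$, and a
separate short argument shows that this order is optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}

A family of subsets of a finite set $V$ is \emph{union-closed} if it contains
the union of any two of its members. The best-known problem about such families
is due to Frankl.

\begin{conjecture}[Frankl's union-set conjecture \cite{Frankl}]
If $\F\subseteq2^V$ is union-closed and has a nonempty member, then some
$x\in V$ lies in at least $|\F|/2$ members of $\F$.
\end{conjecture}

This note concerns a weighted version of the problem. Following \cite{Wang}, we
say that $w:2^V\to\rr_{\ge0}$ is \emph{admissible} if it is not identically
zero and
\begin{equation}\label{eq:admissible}
 w(\varnothing)=0,\qquad
 w(A\cup B)\ge\min\{w(A),w(B)\}\quad\text{for all }A,B\subseteq V.
\end{equation}
The weighted frequency of $x\in V$ and the largest such frequency are
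\[
 p_x(w)=\frac{\sum_{A\ni x}w(A)}{\sum_{A\subseteq V}w(A)},\qquad
 \delta(w)=\max_{x\in V}p_x(w).
\]
When $w$ takes only the values $0$ and $1$, these are ordinary frequencies in a
union-closed family of nonempty sets, and $\delta(w)\ge0.01$ by a theorem of
Gilmer \cite{Gilmer}. One may ask whether general weights behave similarly.

\begin{question}[Weighted union-set conjecture \cite{Gowers1,Gowers3}]
Is $\delta(w)$ bounded away from zero as $V$ ranges over finite sets and $w$
over admissible functions?
\end{question}

Wang answered this in the negative. Our purpose is to give a simpler proof of
that result.

\begin{theorem}[Main theorem; Wang \cite{Wang}]\label{thm:main}
Given $\varepsilon>0$, one can find a finite set $V$ and an admissible
$w:2^V\to\rr_{\ge0}$ with $\delta(w)<\varepsilon$.
\end{theorem}

We prove it in the following explicit form.

\begin{theorem}[Quantitative counterexample]\label{thm:example}
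For each integer $m\ge1$ there is an admissible function $w$, on a ground set of
fewer than $m2^{m+2}$ points, with $\delta(w)\le2/m$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:example}]
Choose $m>2/\varepsilon$.
\end{proof}

Using $2m$ in place of $m$ gives $\delta(w)\le1/m$. This implies the bound
$\frac1m+\frac{m-1}{mr}$ of \cite[Theorem~1.4]{Wang} for all $r\ge2$ at once.
The ground set in \cite{Wang} is doubly exponential in $1/\varepsilon$, while
ours has $2^{O(1/\varepsilon)}$ points. The next result, which plays no part in
the proofs of the two theorems above, shows that exponential size is necessary.

\begin{theorem}[Matching lower bound]\label{thm:lower}
Every admissible function $w$ on a ground set of $n$ points satisfies
$\delta(w)\ge0.01/(2+\log_{5/4}n)$.
\end{theorem}

\paragraph{Context and related constructions.}
We follow \cite{Wang} for the history of the question. It comes from
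Polymath11 \cite{Gowers1,Gowers3}, and a block construction of Kahn \cite{Kahn}
shows that $\delta(w)$ can be less than $1/2$. For unweighted families, Ellis,
Ivan, and Leader \cite{EIL} showed that all elements of a smallest member can
be rare.

The closest earlier work is Wang's proof, the only previous proof of
Theorem~\ref{thm:main} that we know. It builds a chain of union-closed families
one stage at a time. Each stage clones the whole ground set, adjoins $r$
principal classes and $r$ auxiliary blocks, and takes a union-closure in which
all inherited coordinates are rare. We keep two ideas from that proof. The
first is to give equal mass to $m$ layers of very different sizes. The second
is that unions of generating classes are few when they force more coordinates
than they free \cite[Lemmas~3.3 and~4.3]{Wang}; Wang credits the underlying
block-counting principle to Kahn.

What is new here is that \emph{each pair of layers gets a block of its own}. A
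point is then absent from all but two of the generating classes, so nothing has
to be done to make it rare. This removes the cloning maps, the extension lemma,
the generation labels, and the induction, and it leaves one class per layer and
one count.

\paragraph{Recent developments on the union-set conjecture.}
Gilmer's constant was raised to $(3-\sqrt5)/2$ in \cite{AHS,CL,Sawin}, and
Sawin \cite{Sawin} indicated how to pass this value. Recent preprints of Jiang
\cite{Jiang} and of Costa and Sadhu \cite{CS} report $0.38288525$. From this
line of work we use only Gilmer's entropy inequality, and only for
Theorem~\ref{thm:lower}.

\subsection{Proof overview}

Arrange blocks of points in an upper triangular $m\times m$ array. For a
nonempty $I\subseteq[m]$, a member of the class $\Pp_I$ contains the rows
indexed by $I$, is arbitrary on the rest of the columns indexed by $I$, and
contains nothing else. Here are three classes for $m=4$, with $\blacksquare$
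marking a full block, $*$ a free block, and $\cdot$ an empty block:
\[
\begin{array}{c@{\qquad\qquad}c@{\qquad\qquad}c}
\begin{matrix}
 \cdot&*&\cdot&\cdot\\
 &\blacksquare&\blacksquare&\blacksquare\\
 &&\cdot&\cdot\\
 &&&\cdot
\end{matrix}
&
\begin{matrix}
 \cdot&\cdot&\cdot&*\\
 &\cdot&\cdot&*\\
 &&\cdot&*\\
 &&&\blacksquare
\end{matrix}
&
\begin{matrix}
 \cdot&*&\cdot&*\\
 &\blacksquare&\blacksquare&\blacksquare\\
 &&\cdot&*\\
 &&&\blacksquare
\end{matrix}
\\[6ex]
\Pp_{\{2\}}&\Pp_{\{4\}}&\Pp_{\{2,4\}}
\end{array}
\]
We spread mass $1$ evenly over each $\Pp_{\{k\}}$, and give the members of
$\Pp_I$ the same weight as those of $\Pp_{\{\max I\}}$. Adding an index
$j<k=\max I$ to $I$ frees some points in column $j$, but it forces the block
where row $j$ crosses column $k$. Block sizes double from one row to the next,
so the loss exceeds the gain, and the classes with $|I|\ge2$ carry almost no
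mass. Since a point lies in one row and one column, it appears in at most two
of the $m$ remaining classes.

\paragraph{Organization.}
Section~\ref{sec:weights} defines the weights and Section~\ref{sec:counting}
proves Theorem~\ref{thm:example}. These two sections use no outside results.
Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\paragraph{Notation.}
We write $[m]=\{1,\dots,m\}$, and $w(\F)=\sum_{A\in\F}w(A)$ for the \emph{mass}
of a family $\F$.

\section{Blocks, classes, and weights}\label{sec:weights}

Fix $m\ge1$. Let $V$ be the disjoint union of blocks $X_{ij}$, for
$1\le i\le j\le m$, where
\[
 |X_{ij}|=m2^i.
\]
The block $X_{ij}$ lies in \emph{row} $i$ and \emph{column} $j$. The number of
points of column $j$ outside its diagonal block $X_{jj}$ is
\begin{equation}\label{eq:d}
 d_j=\sum_{1\le i<j}m2^i=m2^j-2m.
\end{equation}
Column $j$ has fewer than $m2^{j+1}$ points in all, so $|V|<m2^{m+2}$.

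For nonempty $I\subseteq[m]$, let $R_I$ be the union of the rows indexed by $I$,
let $C_I$ be the union of the columns indexed by $I$, and put
\[
 \Pp_I=\{A:\ R_I\subseteq A\subseteq R_I\cup C_I\}.
\]
A set $A\in\Pp_I$ meets $X_{ii}$ if and only if $i\in I$. Hence the classes
$\Pp_I$ are pairwise disjoint and none contains $\varnothing$. Define
\begin{equation}\label{eq:w}
 w(A)=\begin{cases}
 2^{-d_{\max I}}&\text{if }A\in\Pp_I,\\
 0&\text{if $A$ is in no class.}
 \end{cases}
\end{equation}

\begin{lemma}[The weights are admissible]\label{lem:admissible}
The function \eqref{eq:w} is admissible.
\end{lemma}

\begin{proof}
It is nonzero and vanishes at $\varnothing$. The inequality in
\eqref{eq:admissible} is trivial if $w(A)=0$ or $w(B)=0$, so let $A\in\Pp_I$ and
$B\in\Pp_J$. Since $R_I\cup R_J=R_{I\cup J}$ and $C_I\cup C_J=C_{I\cup J}$, we
have $A\cup B\in\Pp_{I\cup J}$. As $\max(I\cup J)$ is $\max I$ or $\max J$, the
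weight of $A\cup B$ is $w(A)$ or $w(B)$.
\end{proof}

\section{Counting the classes}\label{sec:counting}

\begin{lemma}[Mixed classes are light]\label{lem:mass}
If $|I|=1$ then $w(\Pp_I)=1$. If $|I|\ge2$ then $w(\Pp_I)\le4^{-m}$.
\end{lemma}

\begin{proof}
Let $k=\max I$ and $J=I\setminus\{k\}$. Call the points of $C_I\setminus R_I$
\emph{free}, and let $f$ be their number, so that $w(\Pp_I)=2^{f-d_k}$. No
diagonal block contains a free point. Thus each column $j\in J$ has at most
$d_j$ free points. In column $k$, the off-diagonal blocks lying in $R_I$ are the
$X_{jk}$ with $j\in J$, so this column has exactly $d_k-\sum_{j\in J}m2^j$ free
points. By \eqref{eq:d},
\[
 f-d_k\le\sum_{j\in J}\bigl(d_j-m2^j\bigr)=-2m|J|,
\]
with equality when $J$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The function $w$ is admissible by Lemma~\ref{lem:admissible}, and its total mass
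is at least $m$ by Lemma~\ref{lem:mass}. Let $x\in X_{ij}$. Then $x$ lies in all
members of $\Pp_{\{i\}}$, in half the members of $\Pp_{\{j\}}$ if $j\ne i$, and
in no member of any other $\Pp_{\{k\}}$. The classes with $|I|\ge2$ have
combined mass at most $2^m4^{-m}\le\frac12$. Therefore
\[
 p_x(w)\le\frac{1+\frac12+\frac12}{m}=\frac2m.\qedhere
\]
\end{proof}

\paragraph{Remark.}
Multiplying $w$ by $2^{d_m}$ gives integer weights with the same frequencies.

\section{Optimality of the ground-set size}\label{sec:lower}

This section is not needed for the main theorem. Let $H$ denote Shannon entropy
in bits. We use the following result.

\begin{theorem}[Gilmer {\cite[Theorem~1]{Gilmer}}]\label{thm:gilmer}
If $A$ and $B$ are independent, identically distributed random subsets of a
finite set, and $\Pr[x\in A]\le0.01$ for every $x$, then
$H(A\cup B)\ge1.26\,H(A)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
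Scale $w$ to have total mass $1$. Let $a_1>\dots>a_\ell$ be its positive values,
and put $a_{\ell+1}=0$. The families $\F_j=\{A:w(A)\ge a_j\}$, for
$j\in[\ell]$, are nested, nonempty, and union-closed, and they omit
$\varnothing$. If $u_j$ is the uniform distribution on $\F_j$, then
\[
 w=\sum_{j=1}^\ell\lambda_ju_j,\qquad
 \lambda_j=(a_j-a_{j+1})|\F_j|>0,\qquad
 \sum_{j=1}^\ell\lambda_j=1.
\]
An index $j$ with $|\F_j|=1$, if there is one, forms a group by itself. Group
the other indices according to the integer $s$ for which
\[
 (5/4)^s\le\log_2|\F_j|<(5/4)^{s+1}.
\]
Since $0\le s\le\log_{5/4}n$, there are at most $2+\log_{5/4}n$ groups. So some
group $G$ has $\lambda:=\sum_{j\in G}\lambda_j\ge1/(2+\log_{5/4}n)$. Let $A$ and
$B$ be independent samples from $\mu=\lambda^{-1}\sum_{j\in G}\lambda_ju_j$. As
$w\ge\lambda\mu$, it is enough to find $x$ with $\Pr[x\in A]>0.01$.

If $G$ is the group with $|\F_j|=1$, then $A$ is a fixed nonempty set, and any
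of its elements will do. Otherwise, concavity of entropy gives
$H(A)\ge(5/4)^s$, where $s$ is the integer attached to $G$. The set $A\cup B$
always lies in the union-closed family $\F_{\max G}$, so
\[
 H(A\cup B)\le\log_2|\F_{\max G}|<(5/4)^{s+1}\le1.25\,H(A).
\]
The required $x$ now exists by Theorem~\ref{thm:gilmer}.
\end{proof}

\paragraph{Remark.}
Given $n\ge8$, take the largest $m$ with $m2^{m+2}\le n$, and enlarge the ground
set of Theorem~\ref{thm:example} to $n$ points, giving weight zero to every set
that contains a new point. This yields $\delta(w)\le(2+o(1))/\log_2n$. Hence the
infimum of $\delta(w)$ over admissible functions on $n$ points is
$\Theta(1/\log n)$.

\begin{thebibliography}{Gow16b}

\bibitem[AHS22]{AHS}
R.~Alweiss, B.~Huang, and M.~Sellke.
Improved lower bound for Frankl's union-closed sets conjecture.
arXiv:2211.11731, 2022.

\bibitem[CL22]{CL}
Z.~Chase and S.~Lovett.
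Approximate union closed conjecture.
arXiv:2211.11689, 2022.

\bibitem[CS26]{CS}
S.~Costa and A.~Sadhu.
Beyond Liu's 0.382709 threshold for the union-closed sets conjecture.
arXiv:2610.02295, 2026.

\bibitem[EIL23]{EIL}
D.~Ellis, M.-R.~Ivan, and I.~Leader.
Small sets in union-closed families.
\emph{Electron. J. Combin.} 30(1):P1.8, 2023.

\bibitem[Fra95]{Frankl}
P.~Frankl.
Extremal set systems.
In \emph{Handbook of Combinatorics}, volume~2, pages 1293--1329. Elsevier, 1995.

\bibitem[Gil22]{Gilmer}
J.~Gilmer.
A constant lower bound for the union-closed sets conjecture.
arXiv:2211.09055, 2022.

\bibitem[Gow16a]{Gowers1}
T.~Gowers.
FUNC1---strengthenings, variants, potential counterexamples.
Gowers's Weblog, January 29, 2016.

\bibitem[Gow16b]{Gowers3}
T.~Gowers and contributors.
FUNC3---further strengthenings and variants.
Gowers's Weblog, February 13, 2016.

\bibitem[Jia26]{Jiang}
Y.~Jiang.
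Entropy bounds and global couplings for union-closed families.
arXiv:2609.08291, 2026.

\bibitem[Kah]{Kahn}
J.~Kahn.
642.583 Problem Set 5 and solutions.
Course material, Rutgers University. Cited as described in \cite{Wang}.

\bibitem[Saw22]{Sawin}
W.~Sawin.
An improved lower bound for the union-closed set conjecture.
arXiv:2211.11504, 2022.

\bibitem[Wan26]{Wang}
Y.~Wang.
The weighted union-set conjecture is false.
arXiv:2609.25101, 2026.

\end{thebibliography}

\end{document}
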